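# A short proof of the Rösler–Voit theorem on Sonine integrals, for all irreducible symmetric cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler and Voit continued the beta measures of a symmetric cone analytically. For Peirce constant 1 or 2 and a large first index, they determined when the resulting Sonine formula for Bessel functions is given by a measure. We give a short proof based on the gamma integral of the cone and the ordinary Laplace transform. The necessity of the Wallach condition comes from one triangle inequality. The proof works for every Peirce constant, and so also proves a conjecture of Rösler and Voit.

## 1. The result

Let $V$ be a simple Euclidean Jordan algebra with unit $e$, rank $q$, dimension $n$, Peirce constant $d$, determinant $\Delta$ and inner product $\langle x,y\rangle=\operatorname{tr}(xy)$. Let $\Omega$ be its symmetric cone, and put
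$$\Omega_e=\Omega\cap(e-\Omega),\qquad \mu_0=\frac nq-1=\frac d2(q-1),\qquad E_k=\{\nu\in\mathbb C:\Re\nu>\mu_0-k\}\quad(k\in\mathbb N_0).$$
For $x\in\overline\Omega$ write $g_x=P(\sqrt x)$, where $P$ is the quadratic representation. For Hermitian matrices, $g_xs=\sqrt x\,s\sqrt x$.

For $\Re\alpha>\mu_0$ define
$$\rho_\alpha(x)=\frac{\Delta(x)^{\alpha-n/q}}{\Gamma_\Omega(\alpha)}\,1_\Omega(x),\qquad 
\mathcal J_\alpha(z)=\sum_\lambda\frac{(-1)^{|\lambda|}Z_\lambda(z)}{(\alpha)_\lambda\,|\lambda|!}.$$
Here $\Gamma_\Omega$ is the gamma function of the cone, which is holomorphic and zero-free on $E_0$. The sum runs over partitions with at most $q$ parts, the $Z_\lambda$ are the spherical polynomials, and $(\alpha)_\lambda=\prod_{j=1}^q(\alpha-(j-1)d/2)_{\lambda_j}$.

For $\mu,\nu\in E_0$ the beta measure is
$$d\beta_{\mu,\nu}(x)=\Gamma_\Omega(\mu+\nu)\,\rho_\mu(x)\rho_\nu(e-x)\,dx.\tag{1}$$
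Finally, put
$$W=\{0,\tfrac d2,\dots,(q-1)\tfrac d2\}\cup E_0,$$
so that $W\cap\mathbb R$ is the Wallach set.

**Theorem.** *Let $\Re\mu>\mu_0$, and let $\nu$ range over the half-plane $H=\{\nu:\Re(\mu+\nu)>\mu_0\}$.*

**(a)** *The map $\nu\mapsto\beta_{\mu,\nu}\in\mathcal D'(V)$ has a unique weakly holomorphic extension from $E_0$ to $H$. The distribution $\beta_{\mu,\nu}$ is supported in $\overline{\Omega_e}$, has order at most $kq$ if $\nu\in E_k$, and satisfies*
$$\mathcal J_{\mu+\nu}(r)=\beta_{\mu,\nu}(\mathcal J_\mu\circ g_r)\qquad(r\in\overline\Omega).\tag{2}$$

**(b)** *It is a complex measure if and only if $\nu\in W$. For real $\mu$, it is a positive measure if and only if $\nu\in W\cap\mathbb R$, and it is then a probability measure.*

**(c)** *Suppose $\Re\mu>2\mu_0+1$. Then $\mathcal J_\mu$ is bounded on $\overline\Omega$, and a finite complex measure $\beta$ on $\overline\Omega$ satisfies*
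$$\mathcal J_{\mu+\nu}(r)=\int_{\overline\Omega}\mathcal J_\mu(g_rs)\,d\beta(s)\qquad(r\in\overline\Omega)\tag{3}$$
*if and only if $\beta=\beta_{\mu,\nu}$. Hence such a measure exists exactly when $\nu\in W$. For real $\mu$, such a probability measure exists exactly when $\nu\in W\cap\mathbb R$.*

### Previous results

Rösler and Voit [RV] proved the following. We use the numbering of the arXiv version.

- Their Theorem A is (a) for $\nu\in E_k$ and $\Re\mu>\mu_0+kq+1$.
- Their Theorem B and its general form, Corollary 2, are the equivalences in (b) and (c) for $d\in\{1,2\}$, $k\ge1$, $\nu\in E_k$ and $\Re\mu>\mu_0+kq+3/2$.

The theorem above contains both. In each case $\Re\mu>k$, so $E_k\subset H$. In the second case $\mu_0\le q-1$, so $\Re\mu>2\mu_0+1$.

For general $d$, Rösler and Voit obtained only the weaker necessary condition $\nu\in E_0\cup(\{0,\frac d2,\dots,\mu_0\}-\mathbb N_0)$. After their Theorem 5 they conjectured that $\nu\in W$ is necessary. Their later paper [RV2] treats an eigenvalue version of the problem by Dunkl theory and reaches the same weaker condition. I know of no other proof of their theorem.

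### What is new

The main contribution is the proof, which replaces the tools of [RV] as follows.

| Step | In [RV] | Here |
|---|---|---|
| Necessity | Sokal's extension and integrability lemmas, a composition law for beta measures, supports of singular Riesz measures, and a case analysis requiring $d\le2$ | Restriction to a neighbourhood of $e$, then inequality (7) |
| Uniqueness | Dib's theorem on the Hankel transform of $\mathcal S(\overline\Omega)$, and Whitney extension | Injectivity of the ordinary Laplace transform |
| Boundedness of $\mathcal J_\mu$ | Dunkl theory of type $B$ and de Jeu's estimate | Fourier inversion |

The statement also becomes stronger. Part (b) proves the conjecture, and (a) and (b) no longer require $\mu$ to be large. We do not assume the theorems of Gindikin and Sokal on when a Riesz distribution is a measure. Section 3 proves them.

## 2. Standard facts

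We use the following material from [FK].

**The group.** Let $G$ be the identity component of the automorphism group of $\Omega$, and let $K=G\cap O(V)$ be the stabilizer of $e$. For $y\in\Omega$, the map $g_y$ lies in $G$, depends smoothly on $y$, and satisfies
$$g_ye=y,\qquad \operatorname{tr}(g_yx)=\langle x,y\rangle,\qquad \Delta(g_yx)=\Delta(y)\Delta(x),\qquad \det g_y=\Delta(y)^{n/q}.$$
Also $\|g_y\|\le|y|$ and $g_{te}=t\cdot\mathrm{id}$. For $x,y\in\Omega$, the points $g_xy$ and $g_yx$ lie in one $K$-orbit [FK, Lemma XIV.1.2].

In terms of the eigenvalues $v_1,\dots,v_q$ of $v\in V$, Lebesgue measure has density proportional to $\prod_{j<l}|v_j-v_l|^d$ [FK, §VI.2].

**Polynomials** [FK, Ch. XI]. The principal minor $\Delta_j$ is homogeneous of degree $j$, positive on $\Omega$, and equal to 1 at $e$. We have $\Delta_1(x)=\langle x,c\rangle$ for a primitive idempotent $c\in\overline\Omega$. Put $\Delta_\lambda=\Delta_1^{\lambda_1-\lambda_2}\cdots\Delta_q^{\lambda_q}$. Then, with normalized Haar measure on $K$,
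$$Z_\lambda(x)=Z_\lambda(e)\int_K\Delta_\lambda(\kappa x)\,d\kappa,\qquad Z_\lambda(e)>0,\qquad\sum_{|\lambda|=m}Z_\lambda(x)=(\operatorname{tr}x)^m.\tag{4}$$
Let $\mathcal P_\lambda$ be the span of the polynomials $\Delta_\lambda\circ g$ with $g\in G$. It contains every $Z_\lambda\circ g$.

**Riesz distributions** [FK, §VII.2]. For $\nu\in E_k$ put $R_\nu=\Delta(\partial)^k\rho_{\nu+k}$. This is independent of $k$ and defines an entire family of tempered distributions supported in $\overline\Omega$. For $y\in\Omega$,
$$R_\nu\big(p\,\mathrm e^{-\langle\cdot,y\rangle}\big)=(\nu)_\lambda\,\Delta(y)^{-\nu}p(y^{-1})\qquad(p\in\mathcal P_\lambda),\tag{5}$$
$$R_\nu(\varphi\circ g_y)=\Delta(y)^{-\nu}R_\nu(\varphi)\qquad(\varphi\in C_c^\infty(V)).\tag{6}$$
For $\nu\in E_0$, formula (5) is the gamma integral [FK, Proposition VII.1.2 and Lemma XI.2.3], and (6) is a change of variables. Both extend to all $\nu$ by analytic continuation.

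**Laplace transforms.** Consider distributions $T$ supported in $\overline\Omega$ such that $\mathrm e^{-\varepsilon\operatorname{tr}}T$ is tempered for every $\varepsilon>0$. The Laplace transform $y\mapsto T(\mathrm e^{-\langle\cdot,y\rangle})$, $y\in\Omega$, determines $T$ and turns convolutions into products; see [Hö, §7.4]. By (5), the Laplace transform of $R_\nu$ is $\Delta^{-\nu}$.

## 3. When a Riesz distribution is a measure

The next lemma is due to Gindikin [G] for positive measures, and to Hilgert–Neeb [HN] and Sokal [So] for complex measures. For positive measures, Shanbhag [Sh] and Casalis–Letac [CL] proved necessity by testing against a polynomial that is nonnegative on the cone. Sokal notes that their proof does not extend to complex measures. Our additional observation is that the total variation of $R_\nu$ must be a multiple of $R_{\Re\nu}$. With it, polynomial testing handles the complex case too.

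**Lemma 1.**

(i) *If $R_\nu$ is a complex Radon measure on a neighbourhood of $0$, then $\nu\in W$.*

(ii) *If $\nu\in W$, then $R_\nu$ is a Radon measure on $V$. It is positive if $\nu$ is real.*

*Proof.* (i) By (6) with $y=te$, the distribution $R_\nu$ is homogeneous, so it is a Radon measure on all of $V$. Put $\sigma=\Re\nu$. Taking total variations in (6) gives
$$\int\varphi\circ g_y\;d|R_\nu|=\Delta(y)^{-\sigma}\int\varphi\;d|R_\nu|$$
for all Borel functions $\varphi\ge0$. In particular, the $|R_\nu|$-mass of the ball $\{|x|\le t\}$ is proportional to $t^{q\sigma}$. Since $\operatorname{tr}x\ge|x|$ on $\overline\Omega$, the number $C=\int\mathrm e^{-\operatorname{tr}}\,d|R_\nu|\ge0$ is finite.

The choice $\varphi=\mathrm e^{-\operatorname{tr}}$ shows that $|R_\nu|$ has Laplace transform $C\Delta^{-\sigma}$. Hence $|R_\nu|=CR_\sigma$. Now apply (5) with $y=e$ and $p=\Delta_j$, which corresponds to $\lambda=(1^j)$. For $j=1,\dots,q$ we obtain
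$$\prod_{l=0}^{j-1}\Big|\nu-\frac{ld}2\Big|
=\Big|\int\Delta_j\,\mathrm e^{-\operatorname{tr}}\,dR_\nu\Big|
\le\int\Delta_j\,\mathrm e^{-\operatorname{tr}}\,d|R_\nu|
=C\prod_{l=0}^{j-1}\Big(\sigma-\frac{ld}2\Big).\tag{7}$$
If $\nu\notin\{0,\frac d2,\dots,\mu_0\}$, every left side is positive. Taking $j=1,\dots,q$ in turn gives $\sigma>0$, $\sigma>\frac d2$, …, $\sigma>\mu_0$.

(ii) Only $\nu=jd/2$ needs proof. It suffices to find a positive measure $\tau$ on $\overline\Omega$ with Laplace transform $\Delta^{-d/2}$, since then $R_{jd/2}=\tau^{*j}$, with $\tau^{*0}=\delta_0$.

For $y\in\Omega$ we have $\langle x,y\rangle^m=\sum_{|\lambda|=m}Z_\lambda(g_yx)$. Moreover, $(d/2)_\lambda=0$ if $\lambda$ has more than one nonzero part. So (5) and (4) give
$$\partial_t^m\Delta(e-ty)^{-d/2}\Big|_{t=0}
=R_{d/2}\big(\langle\cdot,y\rangle^m\mathrm e^{-\operatorname{tr}}\big)
=(d/2)_mZ_{(m)}(y)
=a_m\int_K\langle\kappa c,y\rangle^m\,d\kappa,$$
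where $a_m$ does not depend on $y$. Taking $y=e$ shows that $a_m=(qd/2)_m$. Summing the Taylor series gives, for $z=e-y$ with $y\in\Omega$ small,
$$\Delta(z)^{-d/2}=\int_K\langle\kappa c,z\rangle^{-qd/2}\,d\kappa
=\frac1{\Gamma(qd/2)}\int_K\int_0^\infty\mathrm e^{-\langle t\kappa c,z\rangle}\,t^{qd/2-1}\,dt\,d\kappa.$$
By analyticity this holds for all $z\in\Omega$. The right side is the Laplace transform of a positive measure on $\overline\Omega$. ∎

## 4. The Laplace transform of a Bessel function

All properties of Bessel functions that we need follow from one identity, which goes back to Herz [He].

**Lemma 2.** *For $\Re\alpha>\mu_0$, $s\in V_{\mathbb C}$ and $y\in\Omega+iV$,*
$$\int_\Omega\mathcal J_\alpha(g_xs)\,\mathrm e^{-\langle x,y\rangle}\rho_\alpha(x)\,dx=\Delta(y)^{-\alpha}\,\mathrm e^{-\langle s,y^{-1}\rangle}.\tag{8}$$
*The integrand has an integrable majorant, locally uniformly in $(s,y)$. For $s\in\overline\Omega$ one may replace $g_xs$ by $g_sx$.*

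*Proof.* By homogeneity of the minors, $|\Delta_\lambda(z)|\le(A|z|)^{|\lambda|}$ on $V_{\mathbb C}$ for a constant $A$ independent of $\lambda$. So (4) gives $\sum_{|\lambda|=m}|Z_\lambda(z)|\le(Aq|z|)^m$. On the other hand,
$$|(\alpha)_\lambda|\ge\prod_j(\Re\alpha-\mu_0)_{\lambda_j},$$
which grows faster than any exponential in $|\lambda|$. Thus $\mathcal J_\alpha(z)$ is holomorphic in $(\alpha,z)$, and the sum of the absolute values of its terms is $O(\mathrm e^{\varepsilon|z|})$ for every $\varepsilon>0$. Since $|g_xs|\le|x||s|$, this gives the majorant and permits termwise integration.

The last assertion follows from $K$-invariance and continuity. For $s,y\in\Omega$, formula (5) with $p=Z_\lambda\circ g_s$ therefore evaluates the integral as
$$\Delta(y)^{-\alpha}\sum_\lambda\frac{(-1)^{|\lambda|}}{|\lambda|!}Z_\lambda(g_sy^{-1})=\Delta(y)^{-\alpha}\,\mathrm e^{-\langle s,y^{-1}\rangle}.$$
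Both sides of (8) are holomorphic in $(s,y)$, so (8) holds in general. ∎

## 5. Proof of the theorem

### Part (a)

A beta variable is classically obtained as $g_{X+Y}^{-1}X$ from independent Wishart variables $X$ and $Y$ [OR, U]. We apply this construction to distributions.

Fix $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\int\chi=1$. For $\varphi\in C^\infty(V)$ and $\nu\in H$ put
$$F(x,y)=\varphi\big(g_{x+y}^{-1}x\big)\,\frac{\chi(x+y)}{\rho_{\mu+\nu}(x+y)}\qquad(x+y\in\Omega),$$
and $F=0$ elsewhere. This function is smooth on $V\times V$. Its support meets $\overline\Omega\times\overline\Omega$ in a compact set, because $\operatorname{tr}x+\operatorname{tr}y$ is bounded there. Define
$$\beta_{\mu,\nu}(\varphi)=(R_\mu\otimes R_\nu)(F)
=\iint_{\Omega\times\Omega}\rho_\mu(x)\rho_{\nu+k}(y)\,\Delta(-\partial_y)^kF(x,y)\,dx\,dy,\tag{9}$$
where $k$ is chosen so that $\nu\in E_k$.

The integral is holomorphic in $\nu$. It involves only derivatives of $\varphi$ of order at most $kq$, at the points $u=g_{x+y}^{-1}x$ with $x,y\in\Omega$. These points lie in $\Omega_e$, since $e-u=g_{x+y}^{-1}y$. This proves the claims about order and support.

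For $\nu\in E_0$, take $k=0$ and substitute $x=g_wu$, $y=g_w(e-u)$, with $w\in\Omega$ and $u\in\Omega_e$. The Jacobian is $\Delta(w)^{n/q}$, so
$$\rho_\mu(x)\rho_\nu(y)\,dx\,dy=\rho_{\mu+\nu}(w)\,dw\cdot\Gamma_\Omega(\mu+\nu)\rho_\mu(u)\rho_\nu(e-u)\,du.$$
Hence (9) extends (1). The extension is unique by the identity theorem.

To prove (2), let $r\in\overline\Omega$, and first assume $\Re\nu>n/q$, so that $\rho_\nu$ is continuous. Then
$$\big((\mathcal J_\mu\circ g_r)\,\rho_\mu\big)*\rho_\nu=(\mathcal J_{\mu+\nu}\circ g_r)\,\rho_{\mu+\nu},$$
because both sides are continuous and, by (8), have Laplace transform $\Delta(y)^{-\mu-\nu}\mathrm e^{-\langle r,y^{-1}\rangle}$. Evaluation at $e$ gives (2). Both sides of (2) are holomorphic in $\nu$, so it holds throughout $H$.

### Part (b)

Let $\nu\in W$. By Lemma 1(ii), $R_\mu\otimes R_\nu$ is a Radon measure. So (9) gives $|\beta_{\mu,\nu}(\varphi)|\le\mathrm{const}\cdot\sup|\varphi|$, and $\beta_{\mu,\nu}$ is a measure. If $\mu$ and $\nu$ are real, (9) also shows that it is positive. Its total mass is 1, by (2) with $r=0$.

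For the converse, we use the identity
$$\beta_{\mu,\nu}(\varphi/\rho_\mu)=\Gamma_\Omega(\mu+\nu)\,R_\nu\big(\varphi(e-\cdot)\big)\qquad(\varphi\in C_c^\infty(\Omega)).\tag{10}$$
It holds on $E_0$ by (1), and hence on $H$ by analytic continuation. (For $\nu\in W$, this product formula appears in the sufficiency proof of [RV, Theorem 4].)

If $\beta_{\mu,\nu}$ is a measure, (10) shows that $R_\nu$ is a Radon measure on $e-\Omega$. This set is a neighbourhood of $0$, so $\nu\in W$ by Lemma 1(i).

If moreover $\mu$ is real and $\beta_{\mu,\nu}$ is positive, then (2) shows that
$$\mathcal J_{\mu+\nu}(te)=1-\frac{qt}{\mu+\nu}+O(t^2)$$
is real for $t\ge0$. Hence $\nu$ is real.

### Part (c)

*Boundedness.* We invert (8), as in [FK, Proposition XV.2.2]. For $s\in\overline\Omega$, the function
$$f_s(x)=\mathcal J_\mu(g_sx)\,\mathrm e^{-\operatorname{tr}x}\rho_\mu(x)$$
is integrable on $V$ and continuous on $\Omega$. Its Fourier transform at $v\in V$ is (8) with $y=e+iv$. Since $\Re\,(e+iv)^{-1}=(e+v^2)^{-1}\in\Omega$, we get
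$$|\widehat f_s(v)|\le|\Delta(e+iv)^{-\mu}|\le\mathrm e^{q\pi|\Im\mu|/2}\prod_j(1+v_j^2)^{-\Re\mu/2}.$$
The inequality $|v_j-v_l|^2\le(1+v_j^2)(1+v_l^2)$ gives $\prod_{j<l}|v_j-v_l|^d\le\prod_j(1+v_j^2)^{\mu_0}$. So our bound on $\widehat f_s$ is integrable over $V$ when $\Re\mu>2\mu_0+1$, and it does not depend on $s$. By Fourier inversion,
$$f_s(e)=\mathrm e^{-q}\mathcal J_\mu(s)/\Gamma_\Omega(\mu)$$
is bounded on $\overline\Omega$ as a function of $s$.

*Uniqueness.* If $\beta=\beta_{\mu,\nu}$, then (3) is (2). Conversely, suppose $\beta$ satisfies (3), and put $T=\beta-\beta_{\mu,\nu}$. This is a tempered distribution supported in $\overline\Omega$, and $T(\mathcal J_\mu\circ g_x)=0$ for every $x\in\Omega$.

Apply $T$ in the variable $s$ to (8), with $\alpha=\mu$ and $y\in\Omega$. The measure $\beta$ passes under the integral by Fubini's theorem and the boundedness just proved. The compactly supported distribution $\beta_{\mu,\nu}$ does too, since Cauchy's estimates turn the majorant of Lemma 2 into majorants for all $s$-derivatives. We obtain
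$$T\big(\mathrm e^{-\langle\cdot,y^{-1}\rangle}\big)=0\qquad(y\in\Omega).$$
Inversion maps $\Omega$ onto itself, so the Laplace transform of $T$ vanishes, and $T=0$. The remaining assertions of (c) follow from (b). ∎

**Remark.** The hypothesis $\Re\mu>2\mu_0+1$ was used only to bound $\mathcal J_\mu$. Thus the equivalences in (c) hold for every $\mu\in E_0$ for which $\mathcal J_\mu$ is bounded on $\overline\Omega$.
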